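# The Polynomial Cost of Structural Adaptation under Differential Privacy: Federated Density Estimation with Unknown Orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without privacy, a density that is rough in some directions and smooth in others can be estimated at the same rate whether or not those directions are known. We show that under federated differential privacy, not knowing them can cost a power of the sample size, even with unlimited interaction.

For anisotropic Sobolev classes with unknown orientation and any fixed privacy level, we determine the one-shot minimax rate, up to logarithms, for every number and size of servers. For fully interactive protocols we prove a lower bound with three regimes. Two rounds attain it up to logarithms when there is one rough direction, and outside an intermediate range of server sizes in general. Under local privacy we obtain both rates up to constants. Under central privacy, and more generally when servers are large, adaptation is free.

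**Keywords:** adaptation, anisotropy, differential privacy, density estimation, interaction, minimax rates.

## 1. Introduction

Differential privacy limits how much a data set can reveal, and an adaptive estimator must spend part of that allowance on finding out which model holds. Cai, Chakraborty and Vuursteen [10] studied this trade-off for univariate densities of unknown smoothness. They worked in the federated model, where $m$ servers each privatize $n$ observations, and the penalties they report are logarithmic. They close by asking whether adaptation to richer structure, such as anisotropy, can cost substantially more.

We show that it can, and we compute the cost. The structure we consider is anisotropic smoothness along unknown axes. Without privacy, such structure is learned at little or no cost [3, 19]. Under privacy, the budget has to be spread over every frequency that might matter, and this changes the exponent of the rate.

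### 1.1. Our contributions and related work

- We find the one-shot rate for all $(m,n)$. The penalty starts to shrink once a single server can detect the orientation from its own data.
- We prove lower bounds for fully interactive protocols and construct procedures that match them. Interaction recovers part of the loss, but in general not all of it.
- Under local privacy our rates are exact up to constants. The interactive rate is attained by a private analogue of the ellipsoid method in frequency space.

Private density estimation with a fixed coordinate system is studied in [2, 8, 12]. The federated rate for known smoothness goes back to [9].

The closest precursor of our results is the work of Acharya, Canonne, Sun and Tyagi [1] on locally private estimation of a mean in $\mathbb R^V$ supported on $D$ consecutive coordinates. Up to logarithms, their sample complexities scale as $DV$ without interaction and $D^2+V$ with it. The same two expressions govern our local rates. Our setting differs in two ways. The candidate supports form a continuum of overlapping convex bodies, so they cannot be searched block by block. Also, each server holds many observations, which creates two regimes that do not exist in [1]. Selecting a support locally appears, under user-level privacy, in [20].

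Our lower bounds build on the dimension-free Fisher information bound of [4, 9, 10] and on the Hellinger direct-sum method of [7, 13, 18]. We reprove the versions we need, and we use no theorem from [10].

### 1.2. Problem formulation

Server $j\in\{1,\dots,m\}$ holds $n$ observations $X^{(j)}$. All $N=mn$ observations are i.i.d. with density $f$ on the torus $\mathbb T^d$, $d\ge2$. Put $e_k(x)=e^{2\pi i k\cdot x}$ and $\theta_k=\int f\bar e_k$ for $k\in\mathbb Z^d$.

Fix $R>0$ and $0<s_1\le\dots\le s_d<\infty$. For an orthogonal matrix $U$ with columns $u_1,\dots,u_d$, let
$$
\mathcal W_U=\Big\{\text{densities } f:\ \sum_k|\theta_k|^2\sum_{i=1}^d|u_i\cdot k|^{2s_i}\le R^2\Big\},\qquad \mathcal W=\bigcup_U\mathcal W_U .
$$
Thus $f\in\mathcal W_U$ has $s_i$ derivatives in direction $u_i$. The rates depend on
$$
a=\sum_{i=1}^d\frac1{s_i},\qquad b=\frac d{s_1},\qquad M=mn^2\varepsilon^2 .
$$
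Note that $a\le b$, with equality only in the isotropic case. We assume $a<2$, the usual condition that makes $f$ bounded.

**Definition 1.1.** In an *interactive* protocol, the servers write finitely many messages on a public board. Each message may depend on a public random seed, the board, the sender's data and its private randomness. A protocol is *one-shot* if each server writes once and sees only the seed. It is *sequential* if each server writes once and sees the board. It is *$(\varepsilon,\delta)$-FDP* if the full transcript $T$, including the seed, satisfies
$$
\mathbb P(T\in A\mid x)\le e^\varepsilon\,\mathbb P(T\in A\mid x')+\delta
$$
for all events $A$ and all data sets $x,x'$ that differ in one observation.

We assume that messages have densities with respect to fixed $\sigma$-finite measures. The conditional density of $T$ at $y$ then has the product form
$$
\prod_{j=1}^m q_j(y,x^{(j)}).\tag{1.1}
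$$

All risks are $\mathbb E_f\|\hat f-f\|_2^2$. Let $\mathcal R_U$ be the minimax risk over $\mathcal W_U$ for interactive $(\varepsilon,\delta)$-FDP protocols, which may use $U$. Let $\mathcal R_{\rm one}$ and $\mathcal R_{\rm int}$ be the minimax risks over $\mathcal W$ for one-shot and interactive protocols. The cost of adaptation is the ratio of these risks to $\mathcal R_U$.

### 1.3. Organization of the paper

Section 2 states the rates. Section 3 describes the procedures, and Section 4 derives the lower bounds. Section 5 lists what remains open. The appendices contain the remaining proofs.

### 1.4. Notation, definitions and assumptions

Throughout, $0<\varepsilon\le1$, $0\le\delta\le1/(mn^2)$, and $M$ exceeds a large constant. Constants in $\lesssim,\gtrsim,\asymp$ depend on $d,s,R$. The symbols $\lessapprox,\gtrapprox,\approx$ also hide powers of $\log N$. "With high probability" means with probability at least $1-N^{-C}$, for any prescribed $C$.

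For $S\subset\mathbb R^d$, the *energy* of $f$ in $S$ is $\mathcal E(S)=\sum_{k\in S\cap\mathbb Z^d}|\theta_k|^2$. Empirical Fourier coefficients are written $\hat\theta_k$. Estimators have the form $\mathrm{Re}\sum_k\tilde\theta_ke_k$, and coefficients that are not estimated are set to zero.

## 2. Main results

The benchmark is the rate for known orientation,
$$
\rho_0^2=N^{-\frac2{2+a}}+M^{-\frac2{2+2a}} .
$$
Our first theorem covers all numbers and sizes of servers.

**Theorem 2.1.** *Fix $\varepsilon\in(0,1]$ and $A\ge2$, and allow constants to depend on them. Then $\mathcal R_U\asymp\rho_0^2$ for every $U$, and*
$$
\mathcal R_{\rm one}\approx\rho_0^2+\min\Big\{M^{-\frac2{2+a+b}},\ n^{-\frac4{4+a}}\Big\},\tag{2.1}
$$
$$
\mathcal R_{\rm int}\gtrapprox\rho_0^2+\min\Big\{M^{-\frac2{2+b}},\ (Mn)^{-\frac2{4+b}},\ n^{-\frac4{4+a}}\Big\}.\tag{2.2}
$$
*Suppose that $\delta\ge N^{-A}$. If $s_2=\dots=s_d$, then two rounds attain (2.2) up to logarithms, for all $m$ and $n$. For general $s$, they do so whenever the middle term is not the smallest of the three.*

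For small servers we remove the logarithms and let $\varepsilon$ vary.

**Theorem 2.2.** *If $n\varepsilon^2\le1$ and $n\log M\le M^{2/(2+a+b)}$, then*
$$
\mathcal R_U\asymp M^{-\frac2{2+2a}},\qquad \mathcal R_{\rm int}\asymp M^{-\frac2{2+\max(2a,\,b)}},\qquad \mathcal R_{\rm one}\asymp M^{-\frac2{2+a+b}} .
$$
*The upper bounds hold with $\delta=0$, and the second is attained by a sequential protocol.*

In this range, one-shot protocols pay a polynomial price whenever the class is anisotropic. Interactive protocols pay one exactly when $b>2a$.

To interpret the rates, note that squared bias $t^{-2}$ requires about $D=t^a$ Fourier coefficients. When $U$ is unknown, these lie among $V=t^b$ candidates. Each rate is obtained by equating $t^{-2}$ with one of the following terms.

| Task | Error term |
|---|---|
| Estimate $D$ known coefficients | $D/N+D^2/M$ |
| Release all candidates, then select | $DV/M$ |
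| Locate the signal with linear statistics | $V/M$ |
| Locate the signal with quadratic statistics | $\sqrt{V/(Mn)}$ |
| Locate the signal at a single server | $\sqrt D/n$ |

Both theorems follow by combining Theorems 3.1–3.3 with Theorem 4.1. For the middle term of (2.2), two facts are used. When $\varepsilon$ is fixed, $M^{-1/2}\lesssim1/n$. When the middle term is smaller than the first, it exceeds $1/n$.

### 2.1. Special cases: central and local differential privacy

**Corollary 2.1 (central privacy).** *Fix $\varepsilon$. If $m=1$, or more generally if $n\ge N^{(4+a)/(4+2a)}\log N$, then $\mathcal R_{\rm one}\asymp\mathcal R_U$.*

This is immediate from Theorem 3.1(iii). At the other extreme, not knowing the smoothness adds only logarithms to the cost of not knowing the orientation.

**Corollary 2.2 (local privacy).** *If $n=1$, the three rates of Theorem 2.2 hold with $M=N\varepsilon^2$. The rates for $\mathcal R_{\rm one}$ and $\mathcal R_{\rm int}$ are also attained, up to powers of $\log M$, by protocols that use neither $s$ nor $R$.*

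Let $d$ grow while $s_1$ and $a$ stay fixed. The exponent of $\mathcal R_U$ does not change, while both adaptive exponents behave like $2s_1/d$. Local privacy therefore restores the curse of dimensionality that anisotropy had removed.

**Example 2.1.** Let $d=6$ and $s=(1,10,10,10,10,10)$. Fix $\varepsilon$, and put $n=N^\nu$ and $\delta=N^{-2}$. The risk is $N^{-\kappa+o(1)}$, where $\kappa$ is the minimum of $4/7$ and the entry below.

| Known $U$ | Interactive | One-shot |
|---|---|---|
| $\frac{2(1+\nu)}5$ | $\max\{\frac{1+\nu}4,\frac{1+2\nu}5,\frac{8\nu}{11}\}$ | $\max\{\frac{4(1+\nu)}{19},\frac{8\nu}{11}\}$ |

Under local privacy the exponents are $2/5$, $1/4$ and $4/19$. The interactive exponent changes regime at $\nu=1/3$ and $\nu=11/18$. The polynomial cost vanishes exactly when $\nu\ge11/14$.

## 3. Optimally adaptive and differentially private procedures

In each procedure, we choose $t$ so that $t^{-2}$ is the largest term in the bound to be proved. We write $D=t^a$ and $V=t^b$. Then $t\le\sqrt N$, and $D/N$ and $D^2/M$ are at most $t^{-2}$. The estimator $\hat f=1$ has bounded risk, so we may assume that $t$ is large.

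### 3.1. Frequency boxes and their private release

Define
$$
B_U(t)=\{\omega\in\mathbb R^d:\ |u_i\cdot\omega|\le t^{1/s_i}\text{ for all } i\}.
$$
For $t\ge1$, this box contains the unit ball and has volume $2^dD$. Any symmetric convex body containing the unit ball has at most a constant times its volume in lattice points. For $f\in\mathcal W_U$,
$$
\mathcal E(B_U(t)^c)\le R^2t^{-2},\qquad \|f\|_\infty\le\sum_k|\theta_k|\lesssim1.\tag{3.1}
$$
The second bound follows from Cauchy–Schwarz on the sets $B_U(2^{j+1})\setminus B_U(2^j)$, since $a<2$.

Let $Q_0$ be the centred cube of half-width $2\sqrt d\,t^{1/s_1}$, and let $\Gamma=Q_0\cap\mathbb Z^d$. Then $|\Gamma|\asymp V$. Let $\mathcal B$ consist of the sets $2B_U(t)\cap\mathbb Z^d$, where $U$ ranges over a net of the orthogonal group of mesh $1/(\sqrt d\,t^{1/s_1})$. Then $\log|\mathcal B|\lesssim\log t$, and each member of $\mathcal B$ is a subset of $\Gamma$ of size $O(D)$. For the true $U$, some $B^*\in\mathcal B$ contains $B_U(t)\cap\mathbb Z^d$.

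A *lattice box* is a set $Q=\{\omega:|w_i\cdot\omega|\le N_i\text{ for all } i\}$ that contains the unit ball, where $w_1,\dots,w_d$ is a basis of $\mathbb Z^d$. Necessarily $N_i\ge1$, and $\operatorname{vol}Q=2^d\prod_i N_i$.

**Lemma 3.1.** *Every symmetric convex body $K$ containing the unit ball lies in a lattice box of volume at most $C_d\operatorname{vol}K$.*

*Proof.* By John's theorem, $K$ lies in an ellipsoid $\{Lx:|x|\le1\}$ with $|\det L|\lesssim\operatorname{vol}K$. Hermite's inequality [11], applied to the lattice $L^\top\mathbb Z^d$, gives a basis $w_i$ of $\mathbb Z^d$ with $\prod_i|L^\top w_i|\lesssim|\det L|$. Take $N_i=|L^\top w_i|$. ∎

Let $W$ have rows $w_i$. The map $x\mapsto W^{-\top}x$ preserves Lebesgue measure on $\mathbb T^d$ and moves frequency $k$ to $Wk$. So when working with one lattice box, we may take it to be $\prod_i[-N_i,N_i]$.

Given integers $H_i\ge1$, let $\mathsf Z\subset\mathbb T^d$ be the grid with $2H_i$ equally spaced points in coordinate $i$. Put
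$$
w(k)=\prod_i(1-|k_i|/H_i)_+,\qquad F=|\mathsf Z|^{-1}\sum_kw(k)e_k .
$$
The Fejér kernel $F$ is nonnegative. Orthogonality on the grid gives
$$
\sum_{z\in\mathsf Z}F(x-z)=1,\qquad \sum_{z\in\mathsf Z}F(x-z)\bar e_k(z)=w(k)\bar e_k(x)\quad\text{if all }|k_i|<H_i.\tag{3.2}
$$

The *release on $Q$* uses $H_i=\lceil2N_i\rceil$. A server publishes $n^{-1}\sum_iF(X_i-z)+L_z$ for $z\in\mathsf Z$, where the $L_z$ are independent Laplace variables of scale $2/(n\varepsilon)$. The $\ell_1$-sensitivity is at most $2/n$, so this is $(\varepsilon,0)$-private. By (3.2), for each $k\in Q\cap\mathbb Z^d$ the release determines
$$
\tilde\theta_k=\hat\theta_k+w(k)^{-1}\sum_zL_z\bar e_k(z).\tag{3.3}
$$
Since $w(k)\ge2^{-d}$, this estimate is unbiased with variance $\lesssim1/n+\operatorname{vol}(Q)/(n\varepsilon)^2$.

### 3.2. One-shot procedures

*Known orientation.* Release on a lattice box of volume $O(D)$ containing $B_U(t)$, and average over servers.

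*Global selection.* Release on $Q_0$ and average. Keep the coefficients in the set $\hat B\in\mathcal B$ that maximizes $\sum_{k\in B}|\tilde\theta_k|^2$.

*Local selection.* From $n_0\ge2$ observations, define
$$
\widehat{\mathcal E}(S)=\sum_{k\in S}|\hat\theta_k|^2-|S|/n_0 .
$$
As in subsample-and-aggregate [22], each server divides half of its data into $G=\lceil C_1\varepsilon^{-1}\log N\rceil$ equal groups. It computes
$$
q(B)=\max_{B'\in\mathcal B}\ \#\{\text{groups in which }\widehat{\mathcal E}(B'\setminus B)>C_2t^{-2}\}.
$$
Server $j$ publishes a set $\hat B_j$ drawn with probability proportional to $e^{-\varepsilon q(B)/2}$. It uses the other half of its data for a release on a lattice box of volume $O(D)$ containing $\hat B_j$. The aggregator keeps each frequency selected by at least $m/2$ servers and averages those servers' estimates of it.

**Theorem 3.1.** *These three one-shot protocols are $(\varepsilon,0)$-FDP. Their risks are, respectively, at most a constant times*

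1. *(i) $\rho_0^2$ over $\mathcal W_U$;*
2. *(ii) $\rho_0^2+M^{-2/(2+a+b)}$ over $\mathcal W$;*
3. *(iii) $\rho_0^2+(n\varepsilon/\log N)^{-4/(4+a)}$ over $\mathcal W$.*

With the noise removed, the proof of (ii) gives the rate $N^{-2/(2+a)}$ over $\mathcal W$. So adaptation is free without privacy.

### 3.3. Sequential search: shrinking the frequency box

A convex set that fills a small fraction of a box is thin in some direction. A bounded number of energy measurements can therefore halve the box while losing little energy. We repeat this step, as in the ellipsoid method.

Fix a small $\eta=\eta(d)>0$. Put $v_r=2^{-r}\operatorname{vol}Q_0$, and let $r_*$ be the first $r$ with $\eta v_r\le2^dD$. Step $r<r_*$ uses a fresh group of $m_r\asymp m2^{-r/2}$ servers. It starts from a lattice box $Q_r$ of volume $v_r$, and we work in the coordinates of that box.

1. Set $H_i=\lceil\eta N_i\rceil$. For $c\in\prod_iH_i\mathbb Z$, the *cell* $S_c$ is $\{k\in\mathbb Z^d:|k_i-c_i|<H_i\text{ for all } i\}$. Keep the cells that meet $Q_r$. There are at most $(2/\eta+3)^d$ of them.

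2. For each cell, publicly draw five independent probes
$$
g_{c,l}(x)=\bar e_c(x)\sum_{z\in\mathsf Z}\xi_zF(x-z),\qquad \xi_z\ \text{i.i.d. uniform on }[-1,1].
$$
By (3.2), $|g_{c,l}|\le1$.

3. Divide the group evenly among the probes. Each server reports its empirical mean of its probe, adding Laplace noise of scale $4/(n\varepsilon)$ to the real and imaginary parts. Let $\hat\mu_{c,l}$ be the average report, and put $\hat Y_c=|\mathsf Z|\sum_l|\hat\mu_{c,l}|^2$.

4. Among lattice boxes $Q$ of volume $v_r/2$, choose $Q_{r+1}$ to minimize $\sum_{c:S_c\not\subset Q}\hat Y_c$. This objective takes only finitely many values.

Half of the servers are held back for a final release on $Q_{r_*}$.

**Theorem 3.2.** *Under the conditions of Theorem 2.2, this sequential protocol is $(\varepsilon,0)$-FDP. Its risk over $\mathcal W$ is $\lesssim M^{-2/(2+\max(2a,b))}$.*

### 3.4. Two-round procedures for larger servers

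Here we use the Gaussian mechanism [14]. For a statistic of $\ell_2$-sensitivity $\Delta$, Gaussian noise with standard deviation $2\Delta\sqrt{2\log(1.25/\delta)}/\varepsilon$ gives $(\varepsilon,\delta)$-privacy. The vector $(\hat\theta_k)_{k\in S}$ has sensitivity at most $2\sqrt{|S|}/n$.

Each round spends $(\varepsilon/2,\delta/2)$. The first round selects a set of $\lessapprox D$ frequencies, and the second releases their empirical coefficients. There are two ways to run the first round.

*Frequency sampling.* This uses the level-set sampling idea of [16]. For $0\le l\le l_*=\lceil\log_2D\rceil$, the seed places each $k\in\Gamma$ in $\Gamma_l$ independently with probability $2^{-l}$. The servers release their coefficients on each $\Gamma_l$, splitting the budget evenly over $l$.

Flag $k\in\Gamma_l$ if its averaged estimate has modulus above $2\tau_l$, where $\tau_l^2=2^{-l}t^{-2}\log^CN$. Call $B\in\mathcal B$ *consistent* if it omits no flagged frequency at level $0$ and at most $C_3\log N$ at each other level. Select a consistent set, or any member of $\mathcal B$ if there is none.

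*Cone energies.* Suppose that $s_2=\dots=s_d$, and put $h=t^{1/s_2}$. Partition $\Gamma$ as follows. One cell is $\{|k|\le h\}$. Each shell $\{2^{i-1}h<|k|\le2^ih\}$ is divided according to the nearest point to $k/|k|$ in a maximal $2^{-i}$-separated subset of the unit sphere.

Each cell lies in a cylinder of length $O(t^{1/s_1})$ and radius $O(h)$, so it has $O(D)$ points. In shell $i$, the points of $B_U(t)$ have directions within $O(2^{-i})$ of $\pm u_1$. Hence $B_U(t)$ meets at most $K=O(\log N)$ cells.

The servers privately estimate the energies of all cells, and the $K$ cells with the largest estimates are selected. Privacy is obtained from a Lipschitz extension, a device used for private testing in [21]. Appendix A.3 gives the construction.

**Theorem 3.3.** *Let $\delta\ge N^{-A}$. Both protocols are $(\varepsilon,\delta)$-FDP. Over $\mathcal W$, frequency sampling has risk $\lessapprox\rho_0^2+M^{-2/(2+b)}$. If $s_2=\dots=s_d$, the cone-energy protocol has risk*
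$$
\lessapprox\rho_0^2+(Mn)^{-\frac2{4+b}}+n^{-1}+M^{-1/2}.
$$

## 4. Deriving the adaptation lower bounds

**Theorem 4.1.** *For all $m,n,\varepsilon,\delta$ as in Section 1.4, we have $\mathcal R_U\gtrsim\rho_0^2$, and*
$$
\mathcal R_{\rm one}\gtrsim\min\{M^{-\frac2{2+a+b}},\ (n\log M)^{-\frac4{4+a}}\},\tag{4.1}
$$
$$
\mathcal R_{\rm int}\gtrsim\min\{M^{-\frac2{2+b}},\ (n\log M)^{-1}\},\tag{4.2}
$$
$$
\mathcal R_{\rm int}\gtrsim\min\{(M\log M)^{-\frac2{2+b}},\ (Mn)^{-\frac2{4+b}},\ (n\log M)^{-\frac4{4+a}}\}.\tag{4.3}
$$

At any one density, a private server carries total Fisher information $O(n^2\varepsilon^2)$. It is tempting to divide this budget among the orientations, as [10] does among resolution levels. However, different orientations are probed at different densities, and a server may reallocate its budget after seeing its data. Theorem 3.1(iii) shows that large servers can do this successfully.

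We therefore attach the budget to the *data set* rather than to the density. We then show that the data sets arising under different orientations look alike.

### 4.1. An information budget and a change of measure

Let $\mathbb Z^d_+$ contain one point from each pair $\pm k\neq0$. The functions $\psi_k=\sqrt2\cos(2\pi k\cdot x)$, $k\in\mathbb Z_+^d$, are orthonormal and have mean zero. For a channel from $n$ observations to an output $T$, define
$$
I(f;g)=\mathbb E_f\Big(\mathbb E_f\Big[\sum_{i=1}^n \frac{g(X_i)}{f(X_i)}\,\Big|\,T\Big]\Big)^2 .
$$
This is the Fisher information of $T$ at $f$ in direction $g$.

**Lemma 4.1.** *For each $(\varepsilon,\delta)$-private channel there are positive semidefinite matrices $J(x)$, indexed by $\mathbb Z_+^d$ and defined for $x\in(\mathbb T^d)^n$, with $\operatorname{Tr}J(x)\le3\varepsilon^2$ and the following property. For every density $f\ge1/2$ and every finite real sum $g=\sum_k c_k\psi_k$,*
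$$
I(f;g)\le n^2\big(4\,\mathbb E_f[c^\top J(X)c]+16\,\delta\|g\|_\infty^2\big).
$$

For $\mathcal K\subset\mathbb Z_+^d$, put $f_\vartheta=1+\sum_{k\in\mathcal K}\vartheta_k\psi_k$. Write $\mathbb E_1$ for expectation under the uniform density.

**Lemma 4.2.** *Let $|\mathcal K|=r$, and let the $\vartheta_k$ be independent and symmetric on $[-\gamma,\gamma]$. Put $p=\lceil\log V\rceil+2$. Suppose that $\sqrt2\,pr\gamma\le1/2$ and $2n^2p^2r\gamma^4\le1$. Then every measurable $\phi:(\mathbb T^d)^n\to[0,1]$ satisfies*
$$
\mathbb E_\vartheta\mathbb E_{f_\vartheta}\phi\le e^2\,\mathbb E_1\phi+1/V.
$$

The second condition is Ingster's non-detectability threshold [17], up to a logarithm.

The last lemma is Jayram's direct-sum inequality [18]. Write $\mathsf h^2(P,P')=1-\int\sqrt{dP\,dP'}$.

**Lemma 4.3.** *For an interactive protocol, let $P_S$ be the law of $T$ when the servers in $S$ sample from $f$ and the others sample uniformly. Then*
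$$
\mathsf h^2(P_\emptyset,P_{\{1,\dots,m\}})\le4\sum_j\mathsf h^2(P_\emptyset,P_{\{j\}}).
$$

### 4.2. Proof of Theorem 4.1

Write the bound to be proved as $t^{-2}$. Since $M$ is large and $N\ge\sqrt M$, $t$ is large. For (4.1)–(4.3) we may assume $t\le M$, because otherwise the bound follows from $\mathcal R_U\gtrsim\rho_0^2$. Hence $\log V\lesssim\log M$.

**The priors.** We use two random sets $\mathcal K\subset\mathbb Z^d_+$ of deterministic size $r$. Each lies in some $B_U(t)$, and each satisfies
$$
\mathbb P(k\in\mathcal K)\lesssim r/V\quad\text{for all }k.\tag{4.4}
$$

For the *single-frequency design*, $r=1$ and the frequency $k$ is uniform on $\{k\in\mathbb Z^d_+:|k|\le t^{1/s_1}\}$. It lies in $B_U(t)$ when $u_1=k/|k|$.

For the *block design*, $U$ is Haar distributed. The set $\mathcal K$ consists of the first $r\asymp D$ points, in a fixed order, of $\mathbb Z^d_+\cap B_U(t)$ that have $|k|\ge t^{1/s_1}/2$. There are enough such points because all sides of the box are long. To check (4.4), note that $U^\top k$ is uniform on the sphere of radius $|k|$, and that $B_I(t)$ is convex and contains $0$. So the probability is at most $\operatorname{vol}B_I(t)$ divided by the volume of the ball of radius $|k|$. This ratio is $O(D/V)$.

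Set $\gamma^2=c\,t^{-2}/r$, with $c$ small. For $\vartheta\in[-\gamma,\gamma]^{\mathcal K}$,
$$
\|f_\vartheta-1\|_\infty\le\sqrt2\,r\gamma\lesssim t^{a/2-1}.
$$
Thus $f_\vartheta\ge1/2$, $f_\vartheta\in\mathcal W_U$, and the first condition of Lemma 4.2 holds. The second condition holds if $t^2\sqrt r\gtrsim n\log M$. The last entries of the minima in (4.1)–(4.3) guarantee this, using the single-frequency design for (4.2) and the block design otherwise.

Let $\operatorname{Tr}_{\mathcal K}$ denote the trace over the indices in $\mathcal K$. Consider a channel that does not depend on $(\mathcal K,\vartheta)$. Lemma 4.2 with $\phi=\operatorname{Tr}_{\mathcal K}J/(3\varepsilon^2)$, followed by (4.4), gives
$$
\mathbb E_{\mathcal K,\vartheta}\,\mathbb E_{f_\vartheta}\operatorname{Tr}_{\mathcal K}J(X)\lesssim\varepsilon^2r/V.\tag{4.5}
$$

**Known orientation and one-shot protocols.** Use the block design. Give the $\vartheta_k$ independent densities $\gamma^{-1}\cos^2(\pi u/2\gamma)$ on $[-\gamma,\gamma]$. Let $\bar I$ be the prior mean of the total Fisher information in $T$ about $(\vartheta_k)_{k\in\mathcal K}$.

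The van Trees inequality [15] bounds the Bayes risk for $\vartheta_k$ below by the reciprocal of its mean information plus $\pi^2/\gamma^2$. By Jensen's inequality, the total Bayes risk is at least $r^2/(\bar I+\pi^2r/\gamma^2)$. It is therefore $\gtrsim t^{-2}$ provided that
$$
\bar I\lesssim r/\gamma^2\asymp t^{2+2a}.\tag{4.6}
$$

By (1.1), the servers' samples are independent given $T$. Their conditional scores are thus uncorrelated, and the information in $T$ is the sum of $m$ single-server informations.

First fix $U$. The unprivatized data give $\bar I\le2Nr$. Next, apply Lemma 4.1 to the channel from $X^{(j)}$ to $T$, with the other samples integrated out. This gives $\bar I\lesssim M+mn^2\delta r\le M+r$. So (4.6) holds if $t^{2+a}\ge N$ or $t^{2+2a}\ge M$. This proves $\mathcal R_U\gtrsim\rho_0^2$.

For a one-shot protocol, the relevant channel maps $X^{(j)}$ to the seed and the $j$th message. It does not depend on the density. With $U$ random, Lemma 4.1 and (4.5) give $\bar I\lesssim Mr/V+r$. So (4.6) holds if $t^{2+a+b}\ge M$. This proves (4.1).

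**Interactive protocols.** Now let the $\vartheta_k$ be independent uniform signs times $\gamma$, and put $g=f_\vartheta-1$. Consider the channel from $X^{(j)}$ to $T$ when all other servers sample uniformly. It does not depend on $(\mathcal K,\vartheta)$. Differentiating the square root of the output density along the path $1+ug$ gives
$$
\mathsf h^2(P_\emptyset,P_{\{j\}})\le\frac18\int_0^1I(1+ug;g)\,du.\tag{4.7}
$$
We claim that, for $0\le u\le1$,
$$
\mathbb E_{\mathcal K,\vartheta}\,\mathbb E_{f_{u\vartheta}}[\vartheta^\top J(X)\vartheta]\lesssim\kappa\,\varepsilon^2r\gamma^2/V,\tag{4.8}
$$
where $\kappa=1$ for the single-frequency design and $\kappa=4nr\gamma^2+8\log V$ for the block design.

For $r=1$, this is (4.5). For the block design, fix $x$ and $\mathcal K$. Every unit vector $v$ satisfies $\mathbb E\exp(\langle v,\vartheta\rangle^2/4\gamma^2)\le\sqrt2$. By the spectral decomposition and Jensen's inequality, the event
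$$
E=\{\vartheta^\top J(x)\vartheta>\kappa\gamma^2\operatorname{Tr}_{\mathcal K}J(x)\}
$$
has prior probability at most $\sqrt2e^{-\kappa/4}$.

The likelihood ratio of $n$ draws from $f_{u\vartheta}$ against the uniform law has second moment at most $e^{nr\gamma^2}$. By Cauchy–Schwarz, $E$ has probability at most $2/V$ under the joint law of $(\vartheta,X)$. On $E$, use the bound $\vartheta^\top J\vartheta\le3\varepsilon^2r\gamma^2$. Off $E$, use (4.5), applied to $u\vartheta$. This proves (4.8).

Combining Lemmas 4.1 and 4.3 with (4.7) and (4.8), we obtain
$$
\mathbb E_{\mathcal K,\vartheta}\,\mathsf h^2(P_\emptyset,P_{\{1,\dots,m\}})\lesssim c\,\kappa Mt^{-2-b}+r^2\gamma^2 .
$$
In (4.2), we have $\kappa=1$ and $M\le t^{2+b}$. In (4.3), we have $\kappa M\lesssim Mnt^{-2}+M\log M\lesssim t^{2+b}$. In both cases the right side is below $1/8$ when $c$ is small and $t$ is large.

Hence some $f_\vartheta\in\mathcal W$ with $\|f_\vartheta-1\|_2^2=ct^{-2}$ yields a transcript within total variation $1/2$ of the transcript under $f=1$. Le Cam's two-point bound gives (4.2) and (4.3). ∎

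## 5. Discussion

For unknown orientation, the cost of adaptation depends on how the data are distributed. A central curator pays nothing, while small servers pay a power of the sample size that interaction may be unable to remove.

Three questions remain. First, when $s_2,\dots,s_d$ are not all equal, we do not know whether the middle term of (2.2) is attainable. Second, when $\varepsilon\to0$, our single-server term involves $n$ in the lower bound and $n\varepsilon$ in the upper bound. Third, outside Theorem 2.2 and Corollary 2.1, we have not determined the logarithmic factors.

## Appendix A. Proofs relating to estimator guarantees

Throughout, $f\in\mathcal W_U$. We use the identity
$$
\widehat{\mathcal E}(S)=n_0^{-2}\sum_{i\ne i'}\sum_{k\in S}e_k(X_i-X_{i'}).
$$
The variance formula for U-statistics, together with $\|f\|_\infty\lesssim1$, gives
$$
\mathbb E\,\widehat{\mathcal E}(S)=(1-1/n_0)\,\mathcal E(S),\qquad \operatorname{Var}\widehat{\mathcal E}(S)\lesssim\frac{\mathcal E(S)}{n_0}+\frac{|S|}{n_0^2}.\tag{A.1}
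$$

### A.1. Proof of Theorem 3.1

**(i)** By (3.1) and (3.3), the risk is $\lesssim t^{-2}+D/N+D^2/M$.

**(ii)** Let $\Xi=\max_{B\in\mathcal B}\|(\tilde\theta-\theta)_B\|_2$. We bound the two sources of error on a fixed $B$.

The sampling error is a mean of $N$ centred vectors with norm $O(\sqrt D)$ and covariance $O(1)$ in operator norm. By Talagrand's inequality [6], its norm exceeds $C(\sqrt{(D+u)/N}+u\sqrt D/N)$ with probability at most $e^{-u}$.

The privacy error is a linear image of independent standard Laplace variables. By (3.3) and orthogonality on the grid, this map has operator norm $O(\sqrt{V/M})$. The error has mean square $O(DV/M)$. A $1$-Lipschitz function of such variables exceeds its mean by $u$ with probability at most $Ce^{-cu}$ [5].

Since $\log^2|\mathcal B|\lesssim\min(D,N)$, a union bound gives
$$
\mathbb E\,\Xi^2\lesssim D/N+DV/M\lesssim t^{-2}.
$$
By the choice of $\hat B$,
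$$
\|\tilde\theta_{B^*\setminus\hat B}\|_2\le\|\tilde\theta_{\hat B\setminus B^*}\|_2\le R/t+\Xi .
$$
The loss is therefore at most $\Xi^2+R^2t^{-2}+(R/t+2\Xi)^2$, which proves (ii).

**(iii)** The score $q$ has sensitivity one, and the two stages use disjoint data. So the protocol is $(\varepsilon,0)$-FDP.

The group size $n_0$ satisfies $\sqrt D/n_0\lesssim t^{-2}$. Take $C_2$ large. By (A.1) and Chebyshev's inequality, a group counts towards $q$ with probability at most $1/8$ when $\mathcal E(B'\setminus B)\le R^2t^{-2}$. It counts with probability at least $7/8$ when $\mathcal E(B'\setminus B)\ge4C_2t^{-2}$.

By Hoeffding's inequality, the following holds outside an event of probability $2|\mathcal B|e^{-G/32}$. We have $q(B^*)\le G/4$, and $q(B)\ge3G/4$ for every $B$ with $\mathcal E(B^*\setminus B)\ge4C_2t^{-2}$. Such a $B$ is then drawn with probability at most $|\mathcal B|e^{-\varepsilon G/4}$. For large $C_1$, it follows that $\mathbb E\,\mathcal E(\hat B_j^c)\lesssim t^{-2}$.

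The set $S$ of retained frequencies satisfies
$$
|S|\le\frac2m\sum_j|\hat B_j|\lesssim D,\qquad \mathcal E(S^c)\le\frac2m\sum_j\mathcal E(\hat B_j^c).
$$
Given the sets $\hat B_j$, each retained coefficient is estimated without bias and with variance $\lesssim1/N+D/M$. This proves (iii). ∎

### A.2. Proof of Theorem 3.2

Each server sends one $(\varepsilon,0)$-private message. The hypotheses give $N\ge M$ and $m\ge M/n\ge M^{b/(2+b)}\ge V$. Since $2^{r_*}\lesssim V$, every probe can be assigned $\asymp m2^{-r/2}$ servers.

Fix $r<r_*$ and condition on the past. Define $t_r>t$ by $\operatorname{vol}B_U(t_r)=\eta v_r$.

**A good box exists.** Let $K_1=B_U(t_r)\cap2Q_r$ and $K_2=K_1+2\eta Q_r$. Rescale so that $Q_r=[-1,1]^d$. Then $K_1$ is symmetric and convex, with volume at most $2^d\eta$. Its inradius is $O(\eta^{1/d})$, so it lies in a slab of that width. Hence $\operatorname{vol}K_2\le C_d\eta^{1/d}v_r$.

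In the original coordinates, $K_2$ contains the unit ball. For small $\eta$, Lemma 3.1 followed by a dilation gives a lattice box $Q^*\supset K_2$ of volume $v_r/2$.

Each cell lies in $2Q_r$, and lies in $k+2\eta Q_r$ for each of its points $k$. So every cell that meets $B_U(t_r)$ is contained in $Q^*$. Put $y_c=\sum_kw(k-c)^2|\theta_k|^2$. By (3.1),
$$
y_c\le R^2t_r^{-2}\quad\text{whenever }S_c\not\subset Q^*.\tag{A.2}
$$
Conversely, every lattice point $k$ of $Q_r$ has $w(k-c)\ge2^{-d}$ for some cell. Therefore
$$
\mathcal E(Q_r\setminus Q_{r+1})\le4^d\sum_{c:S_c\not\subset Q_{r+1}}y_c.\tag{A.3}
$$

**The probes measure $y_c$.** Write $\mu_{c,l}=\int g_{c,l}f=\sum_z\xi_z\alpha_z$, where
$$
\alpha_z=|\mathsf Z|^{-1}\sum_kw(k)\bar e_k(z)\theta_{c-k}.
$$
Orthogonality on the grid gives $\sum_z|\alpha_z|^2=y_c/|\mathsf Z|$. Put $Y_c=|\mathsf Z|\sum_l|\mu_{c,l}|^2$. Khintchine's inequality gives $\mathbb EY_c^2\lesssim y_c^2$.

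The real or the imaginary part of $\mu_{c,l}$ has variance $\gtrsim y_c/|\mathsf Z|$. It is symmetric and log-concave, so its density is at most the reciprocal of its standard deviation. With five independent probes, this gives $\mathbb P(Y_c\le uy_c)\lesssim u^{5/2}$. Hence $\Theta=\max_{c:y_c>0}y_c/Y_c$ satisfies $\mathbb E\Theta^2\lesssim1$.

Let $\Delta=|\mathsf Z|\sum_{c,l}|\hat\mu_{c,l}-\mu_{c,l}|^2$. The probes are bounded, $|\mathsf Z|\lesssim v_r$, and $n\varepsilon^2\le1$. A fourth-moment bound therefore gives
$$
(\mathbb E\Delta^2)^{1/2}\lesssim\frac{v_r}{m_rn^2\varepsilon^2}\asymp\frac{2^{-r/2}V}{M}.
$$

**Summing the losses.** Over any set of cells, $\sum Y_c\le2\sum\hat Y_c+2\Delta$, and the same holds with $Y$ and $\hat Y$ exchanged. By (A.3) and the minimality of $Q_{r+1}$,
$$
\mathcal E(Q_r\setminus Q_{r+1})\lesssim\Theta\Big(\sum_{c:S_c\not\subset Q^*}Y_c+\Delta\Big).
$$
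By Cauchy–Schwarz and (A.2), the expectation of the right side is $\lesssim t_r^{-2}+2^{-r/2}V/M$.

Both terms are geometric in $r$, so
$$
\mathbb E\,\mathcal E(Q_{r_*}^c)\le\mathcal E(Q_0^c)+\sum_{r<r_*}\mathbb E\,\mathcal E(Q_r\setminus Q_{r+1})\lesssim t^{-2}+V/M.\tag{A.4}
$$
Since $v_{r_*}\lesssim D$, the final release adds $O(D/N+D^2/M)$. All these terms are $O(t^{-2})$. ∎

### A.3. Proof of Theorem 3.3

We project all coefficient estimates onto the unit disc. The loss is then at most polynomial in $N$, so it suffices to bound it with high probability.

By Hoeffding's inequality, the pooled empirical coefficients are all within $\lessapprox N^{-1/2}$ of their means on $\Gamma$. The second round therefore contributes $\lessapprox D/N+D^2/M\lesssim t^{-2}$. It remains to show that the omitted energy is $\lessapprox t^{-2}$.

**Frequency sampling.** Privacy follows by composition. With high probability, $|\Gamma_l|\lessapprox2^{-l}V$ for every $l$. The squared errors at level $l$ are then
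$$
\lessapprox1/N+2^{-l}V/M\lesssim2^{-l}t^{-2},
$$
so they are at most $\tau_l^2$ when $C$ is large. Thus every flagged $k$ has $|\theta_k|>\tau_l$, and every $k\in\Gamma_l$ with $|\theta_k|>3\tau_l$ is flagged.

By (3.1), fewer than $2^l$ frequencies outside $B^*$ have $|\theta_k|>\tau_l$. By Chernoff's bound, $B^*$ is consistent with high probability.

Now take Chernoff's bound with a union over $\mathcal B$. With high probability, every consistent $B$ omits at most $O(2^l\log N)$ frequencies of $\Gamma$ with $|\theta_k|>3\tau_l$, for each $l\ge1$. It omits none with $|\theta_k|>3\tau_0$. Hence
$$
\mathcal E(B^*\setminus B)\lesssim\sum_{l=1}^{l_*}2^l\tau_{l-1}^2\log N+D\tau_{l_*}^2\lessapprox t^{-2}.
$$

**Cone energies.** Here $D\le t^2\le n$. We may assume that $n$ exceeds a large power of $\log N$, since otherwise the bound is trivial.

Add empty cells so that the cells are $S_1,\dots,S_P$ with $P$ a power of two. Let $\Omega$ be a $P\times P$ Hadamard matrix. For signs $\xi_j$, define
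$$
\Phi_l=\sum_j\Omega_{lj}\xi_j\sum_{k\in S_j}e_k .
$$
We have $\sum_j|S_j|^2\lesssim VD$. Apply Hoeffding's inequality to random signs, with a union bound over $l$ and over a polynomially fine net of $\mathbb T^d$. This shows that we can fix signs for which $\max_l\|\Phi_l\|_\infty\lessapprox\sqrt{VD}$.

Each server divides its data into $\lceil C\log N\rceil$ groups of size $n_0\approx n$. For a group $x$, put
$$
E_l(x)=\sum_j\Omega_{lj}\xi_j\,\widehat{\mathcal E}(S_j),\qquad
\mathcal G=\Big\{x:\ \max_l\sup_y\Big|\frac1{n_0}\sum_i\Phi_l(y-x_i)\Big|\le\Lambda\Big\},
$$
where $\Lambda=(1+\sqrt{V/n})\log^{C'}N$.

The variable $\Phi_l(y-X_i)$ has mean $O(1)$ by (3.1), variance $O(V)$, and modulus $\lessapprox\sqrt{Vn}$. By Bernstein's inequality and the same net, all groups lie in $\mathcal G$ with high probability.

Let $x,x'\in\mathcal G$ be at Hamming distance $\mathrm{dist}(x,x')$. Apply the identity $|z|^2-|z'|^2=\mathrm{Re}[\overline{(z-z')}(z+z')]$ to each empirical coefficient, and expand the first factor over the changed observations. This gives
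$$
|E_l(x)-E_l(x')|\le4\Lambda\,\mathrm{dist}(x,x')/n_0 .
$$
Therefore
$$
\bar E_l(x)=\inf_{x'\in\mathcal G}\{E_l(x')+4\Lambda\,\mathrm{dist}(x,x')/n_0\}
$$
agrees with $E_l$ on $\mathcal G$ and has sensitivity $4\Lambda/n_0$ on all data sets. It is lower semicontinuous, and hence measurable.

For each group, the server releases $(\bar E_l)_{l\le P}$ by the Gaussian mechanism, with sensitivity $4\Lambda\sqrt P/n_0$. The groups are disjoint, so the first round is $(\varepsilon/2,\delta/2)$-private.

The aggregator inverts the Hadamard transform and averages over servers, separately for each group index. On the event that all groups lie in $\mathcal G$, it obtains the server average of $\widehat{\mathcal E}(S_j)$ plus Gaussian noise. The standard deviation of this noise is
$$
\lessapprox\Lambda/\sqrt M\lessapprox M^{-1/2}+\sqrt{V/(Mn)}\lesssim t^{-2}.
$$
Also $\sqrt D/(n\sqrt m)\le D/N+1/n\lesssim t^{-2}$.

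Take the median over group indices. By (A.1), Chebyshev's inequality and Hoeffding's inequality, with high probability the estimate for every cell lies between $\mathcal E(S_j)/4-\tau$ and $2\mathcal E(S_j)+\tau$, where $\tau\lessapprox t^{-2}$.

Suppose that a cell meeting $B_U(t)$ is not selected. Then some selected cell misses $B_U(t)$ and has an estimate at least as large. That cell has energy at most $R^2t^{-2}$, so the unselected cell has energy $\lessapprox t^{-2}$. There are at most $K=O(\log N)$ such cells, which completes the proof. ∎

### A.4. Proof of Corollary 2.2

The first statement is Theorem 2.2 with $n=1$. For the second, consider the cubes $[-2^l,2^l]^d$ with $1\le2^l\le4\sqrt d\,M$. Since $s_1>1/2$ and $t\le\sqrt M$, one of them contains $Q_0$ and has volume $O(V)$.

The one-shot protocol releases on every cube. The sequential protocol starts the search of Section 3.3 from every cube and continues until the volume is below $2^{d+1}$. It then releases on every box visited. The search step uses neither $s$ nor $R$. Divide the servers evenly among these $O(\log^2M)$ tasks. The bound (A.4) then holds up to a logarithmic factor.

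For each covered frequency $k$, use the estimate from the smallest box containing it, and let $v(k)$ be the volume of that box. By Bernstein's inequality, all errors are at most $\tau_k=\sqrt{v(k)/M}\,\log^CM$, except with probability $M^{-C'}$. Here $C'$ can be any constant if $C$ is large.

Hard thresholding at $2\tau_k$ gives error at most $3\min(|\theta_k|,\tau_k)$. After projection onto the unit disc, the exceptional event is negligible. So for any set $S$ of covered frequencies, the loss is $\lesssim\sum_{k\in S}\tau_k^2+\mathcal E(S^c)$. Take $S=B_U(t)\cap\mathbb Z^d$ in the one-shot case and $S=Q_{r_*}\cap\mathbb Z^d$ in the sequential case. ∎

## Appendix B. Proofs relating to the lower bounds

### B.1. Proof of Lemma 4.1

By Cauchy–Schwarz and Jensen's inequality,
$$
I(f;g)\le n\sum_i\mathbb E_f\big(\mathbb E_f[g(X_i)/f(X_i)\mid T,X_{-i}]\big)^2 .
$$
Fix $i$ and $X_{-i}$. Let $q_x(y)$ be the output density when $X_i=x$, and put $\bar q=\int q_x\,dx$. Given $X_{-i}$, the $i$th summand equals
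$$
\int\frac{(\int gq_x\,dx)^2}{\int fq_x\,dx}\,dy\le2\int\frac{(\int gq_x\,dx)^2}{\bar q}\,dy.\tag{B.1}
$$

Clip $q_x$ to the interval $[e^{-\varepsilon}\bar q,e^\varepsilon\bar q]$, and write the result as $\bar q(y)(1+\varphi_y(x))$. Let $r_x$ be the remainder. Then $|\varphi_y|\le e^\varepsilon-1$ and $\int|r_x|\,dx\le2\bar q$. Averaging the privacy inequality over one of its two inputs gives $\int|r_x|\,dy\le2\delta$ for each $x$.

Since $\int g=0$, the right side of (B.1) is at most
$$
4\int\bar q\,\langle g,\varphi_y\rangle^2dy+4\int\frac{(\int gr_x\,dx)^2}{\bar q}\,dy\le4c^\top J_ic+16\delta\|g\|_\infty^2,
$$
where
$$
(J_i)_{kk'}=\int\bar q\,\langle\psi_k,\varphi_y\rangle\langle\psi_{k'},\varphi_y\rangle\,dy .
$$
This matrix depends only on the channel and on $X_{-i}$. Bessel's inequality gives $\operatorname{Tr}J_i\le(e^\varepsilon-1)^2\le3\varepsilon^2$. Take $J=n^{-1}\sum_iJ_i$. ∎

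### B.2. Proof of Lemma 4.2

Let $\Lambda(x)=\mathbb E_\vartheta\prod_{i\le n}f_\vartheta(x_i)$. Take independent copies $\vartheta^1,\dots,\vartheta^p$ of $\vartheta$, and put $\Pi_l=\prod_{j\le l}f_{\vartheta^j}$, with $\Pi_0=1$. Then
$$
\mathbb E_1\Lambda^p=\mathbb E\Big(\int\Pi_p\Big)^n\le\mathbb E\exp\Big\{n\Big(\int\Pi_p-1\Big)\Big\}.
$$

The first hypothesis gives $\|\Pi_l\|_\infty\le(1+1/2p)^p\le2$. Telescoping then gives $\|\Pi_l-1\|_2\le2p\sqrt r\,\gamma$. The increments
$$
\int\Pi_l-\int\Pi_{l-1}=\sum_{k\in\mathcal K}\vartheta^l_k\,\langle\psi_k,\Pi_{l-1}-1\rangle
$$
are martingale differences. By Hoeffding's lemma and Bessel's inequality, they are conditionally sub-Gaussian with variance proxy $4p^2r\gamma^4$. Therefore
$$
\mathbb E_1\Lambda^p\le\exp(2n^2p^3r\gamma^4)\le e^p .
$$
It follows that $\mathbb E_1[\Lambda\,\mathbf 1\{\Lambda>e^2\}]\le e^{p-2(p-1)}\le1/V$. Splitting $\mathbb E_1[\Lambda\phi]$ according to whether $\Lambda>e^2$ gives the result. ∎

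### B.3. Proof of Lemma 4.3

Add silent servers so that $m$ is a power of two. Let $v_S$ be the square root of the density of $P_S$, and put $h_S=\mathsf h^2(P_\emptyset,P_S)$. For disjoint $S$ and $S'$, (1.1) gives $v_Sv_{S'}=v_\emptyset v_{S\cup S'}$. Hence
$$
\langle v_S-v_\emptyset,\,v_{S'}-v_\emptyset\rangle=h_S+h_{S'}-h_{S\cup S'},\qquad\|v_S-v_\emptyset\|^2=2h_S .
$$

Consider a partition $S_1,\dots,S_l$ of the servers, with $l$ even. Expanding $\|\sum_i(v_{S_i}-v_\emptyset)\|^2\ge0$ gives
$$
\sum_{i\ne j}h_{S_i\cup S_j}\le2l\sum_ih_{S_i}.
$$
Average over perfect matchings of the blocks. This shows that the blocks can be merged in pairs while increasing $\sum_ih_{S_i}$ by a factor of at most $l/(l-1)$.

Start from singletons and repeat until one block remains. The total factor is at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. ∎
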